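\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\title{Rotated Polytopes and Their Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\overline{\dim}_B}
\newcommand{\lb}{\underline{\dim}_B}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{abstract}
Thornton determined the least packing and box-counting dimensions of a set in $\R^n$ that contains the $k$-skeleton of an axes-parallel cube around each point of a set of given dimension. We prove that for boundaries ($k=n-1$) the same bounds hold for cubes of arbitrary orientation, while for each $k\le n-2$ rotations break the bound for lower box-counting dimension. More generally, for the boundary of any convex polytope, with centers filling $[0,1]^n$, rotations do not reduce the infimal dimension. This answers a question of Keleti. We also extend Thornton's theorem, with sharp bounds for every $k$, to orthoplexes and simplices.
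\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

\subsection{Introduction}

Suppose that $B\subseteq\R^n$ contains the $k$-skeleton of an axes-parallel cube around each point of a set $S$ of size $s$. The least possible size of $B$ was studied in the plane by Keleti, Nagy and Shmerkin \cite{KNS} and in all dimensions by Thornton \cite{Th}. The answers are now known to be the following.

\begin{center}
\def\arraystretch{1.5}
\begin{tabular}{c|c|c}
Notion of size & Least size of $B$ & Source\\ \hline
$\dim_P$ & $k+\frac{(n-k)(2n-1)}{2n^2}s$ & \cite{Th}\\
$\ub$, $\lb$ & $\max\{k,(1-\frac{n-k}{2n^2})s\}$ & \cite{Th}\\
$\dim_H$ & $\max\{k,s-1\}$ & \cite{CCHK,Th}\\
$|\cdot|$ & $\Theta\big(s^{1-\frac{n-k}{2n^2}}\big)$ & \cite{Me,Th}
\end{tabular}
\end{center}

Our aim is to weaken the two hypotheses behind the first two rows: that the cubes are axes-parallel, and that they are cubes.

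Rotated squares are already brought up in \cite{KNS}. For Hausdorff dimension, Chang, Cs\"ornyei, H\'era and Keleti \cite{CCHK} showed that rotations bring the answer down to the trivial value $k$; see also the survey \cite{Ke}. Keleti asked whether rotations can reduce the packing or box-counting dimension in the problem for the boundary of a polytope; the question is recorded in this form in \cite[Section 1.4]{CKVW}. The known lower bounds count parallel faces, so they do not apply once each polytope has its own orientation. Our main tool is a random map that turns a family of rotated polytopes into a parallel family with nearly as many centers and hardly any more facets.

As for other shapes, Thornton solved the vertex problem for the orthoplex, and left open the higher skeleta of the orthoplex and the skeleta of the simplex \cite[Section 8]{Th}. Cowen-Breen, Karangozishvili, Varadarajan and Wang \cite{CKVW} considered boundaries of unrotated copies of a polytope with $m$ facets. They proved $\dim_P B\ge n-1+\frac1{n+1}\dim_P S$. For $S=[0,1]^n$ they placed the infimal dimension between $n-\frac1{n+1}$ and $n-\frac1m$, which determines it for the simplex.

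\subsection{Notation}

We fix integers $n\ge2$ and $0\le k<n$. A \emph{polytope} is a bounded set
\[P=\{y\in\R^n: a_i\cdot y\le 1\text{ for }1\le i\le m\},\]
with one inequality for each facet $F_i$. Its $k$-skeleton is the union of its $k$-faces. A \emph{scaled copy} of $P$ around $x$ is a set $x+rP$ with $r>0$. A \emph{rotated copy} is a set $x+rUP$ with $r>0$ and $U\in O(n)$. Both $r$ and $U$ may depend arbitrarily on $x$.

The three \emph{model} polytopes are given by the following vectors $a_i$: the vectors $\pm e_j$ (the cube), the elements of $\{-1,1\}^n$ (the orthoplex), and $e_1,\dots,e_n,-\sum_je_j$ (the simplex). A \emph{standard} polytope is an invertible linear image of a model. For a standard polytope, let $\kappa$ be the proportion of the facets that contain a given $k$-face, and put
\[\alpha=\frac{n-k-\kappa}{n},\qquad \beta=\alpha+\frac kn=1-\frac\kappa n.\]

For $(x,r)\in\R^n\times\R$ write $\pi(x,r)=x$ and $\ell_i(x,r)=a_i\cdot x+r$. For a $k$-face $F$ let $\ell_F=(\ell_i)_{i:F\subseteq F_i}$. Then
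\begin{equation}\label{plane}
y\in x+rF\quad\Longrightarrow\quad (a_i\cdot y)_{i:F\subseteq F_i}=\ell_F(x,r),
\end{equation}
and the equations on the right define the $k$-plane of $x+rF$.

We write $\ball(R)$ for the closed ball of radius $R$ about the origin, and $N_\delta(A)$ for the number of half-open grid cubes of side $\delta$ that meet $A$. Both $f\lesssim g$ and $f=O(g)$ mean $|f|\le Cg$, where $C$ may depend on $P$ and on fixed parameters such as $R$ and $\eps$, but not on the scale. Sets of centers are nonempty, and a set is assumed bounded whenever its box-counting dimension is taken.

\subsection{Main Results}

Our first theorem contains \cite[Theorem 1.1]{Th} as the case of scaled cubes.

\begin{thm}\label{int:bounds}
Let $P$ be a standard polytope, and let $B$ contain the $k$-skeleton of a scaled copy of $P$ around every point of $S$. Then
\begin{enumerate}
\item $\dim_P B\ge k+\alpha\dim_P S$, and
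\item $\ub B\ge\max\{k,\beta\,\ub S\}$ and $\lb B\ge\max\{k,\beta\,\lb S\}$.
\end{enumerate}
If $k=n-1$, the same conclusions hold for rotated copies.
\end{thm}

For example, a planar set containing the boundary of a square of any orientation around each point of $[0,1]^2$ has packing and lower box-counting dimension at least $7/4$. None of the bounds can be improved:

\begin{thm}\label{int:con}
Let $P$ be a standard polytope and $s\in[0,n]$. There are compact sets $B,S,B',S'$ with $\dim_PS=\dim_BS'=s$, such that $B$ and $B'$ contain the $k$-skeleton of a scaled copy of $P$ around every point of $S$ and $S'$ respectively, and
\begin{enumerate}
\item $\dim_PB=k+\alpha s$,
\item $\dim_BB'=\max\{k,\beta s\}$.
\end{enumerate}
\end{thm}

The lattice problem has the same exponent, with no loss. For the cube this is the theorem of Menezes \cite{Me}.

\begin{thm}\label{int:disc}
Let $P$ be a model polytope. Consider sets $B,S\subseteq\Z^n$ with $|S|=p$ such that, for each $x\in S$, $B$ contains the lattice points of the $k$-skeleton of $x+r_xP$ for some positive integer $r_x$. The least possible value of $|B|$ is $\Theta(p^\beta)$.
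\end{thm}

Written out, the sharp bounds are as follows.

\begin{center}
\def\arraystretch{1.6}
\begin{tabular}{c|c|c|c}
$P$ & $\kappa$ & $\dim_P$ & $\ub$, $\lb$\\ \hline
cube & $\frac{n-k}{2n}$ & $k+\frac{(n-k)(2n-1)}{2n^2}s$ & $\max\{k,(1-\frac{n-k}{2n^2})s\}$\\
orthoplex & $2^{-k-1}$ & $k+\frac{n-k-2^{-k-1}}{n}s$ & $\max\{k,(1-\frac1{2^{k+1}n})s\}$\\
simplex & $\frac{n-k}{n+1}$ & $k+\frac{n-k}{n+1}s$ & $\max\{k,(1-\frac{n-k}{n(n+1)})s\}$
\end{tabular}
\end{center}

For a general polytope we do not find the optimal dimension; that problem is tied to the arithmetic Kakeya conjecture \cite{CKVW}. We can nevertheless show that rotations do not change it.

\begin{thm}\label{int:general}
Let $P$ be any polytope, let $B$ contain the boundary of a rotated copy of $P$ around every point of $S$, and let $\eps>0$. There are compact sets $B',S'$ such that $B'$ contains the boundary of a scaled copy of $P$ around every point of $S'$, and
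\begin{enumerate}
\item $\dim_PS'\ge\dim_PS-\eps$ and $\ub B'\le\dim_PB+\eps$.
\item If $S=[0,1]^n$, we can take $S'=[0,1]^n$ and $\ub B'\le\min\{\dim_PB,\lb B\}+\eps$.
\end{enumerate}
\end{thm}

Thus for $S=[0,1]^n$ the infimum of $\dim B$ is the same for scaled and for rotated copies, and the same for $\dim_P$, $\ub$ and $\lb$. This answers Keleti's question in the negative for the boundary of every convex polytope. For the orthoplex the common value is $n-2^{-n}$.

Finally, $k=n-1$ is the only case in which the words ``axes-parallel'' can be deleted from Thornton's theorem.

\begin{thm}\label{int:fail}
\leavevmode
\begin{enumerate}
\item If $k\le n-2$, there is a compact set $B$ with $\lb B<n-\frac{n-k}{2n}$ that contains the $k$-skeleton of a rotated cube around every point of $[0,1]^n$.
\item If $B\subseteq\R^2$ contains the vertices of a rotated square around every point of $S$, then $\dim B\ge\frac12\dim S$ for each of $\dim_P$, $\ub$, $\lb$. This is sharp for every value of $\dim S$.
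\end{enumerate}
\end{thm}

For $n\ge3$ and $k\le n-2$ we do not determine the sharp bounds for rotated skeleta, and part (1) makes no claim about packing or upper box-counting dimension.

\subsection{Structure of the Paper}

Section \ref{sec:disc} contains the discrete results, and Section \ref{sec:dim} the facts about dimension that we use. The straightening map and Theorem \ref{int:bounds} are in Section \ref{sec:est}. Theorems \ref{int:con}, \ref{int:fail} and \ref{int:general} are proved in Sections \ref{sec:con}, \ref{sec:fail} and \ref{sec:general} respectively.

\section{Discrete Results}\label{sec:disc}

We begin with a construction that assigns one digit of the radius to each facet. For squares this idea is due to Bodor, M\'esz\'aros, Nagy and Tomon (see \cite{KNS}), and the cube case is \cite[Lemma 2.1]{Th}.

\begin{lem}[Digit Construction]\label{digit}
Let $P$ be a model polytope. For every integer $Q\ge1$ there is a map $\rho_Q:\{0,\dots,Q-1\}^n\to\Z$ with $|\rho_Q|\lesssim Q$ such that, for each $k$-face $F$, the vector $\ell_F(x,\rho_Q(x))$ takes $O(Q^{n\alpha})$ values.
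\end{lem}

\begin{proof}
Let $h=\lceil Q^{1/m}\rceil$. Write $x=\sum_{i=1}^mh^{i-1}z_i$ with $z_i\in\{0,\dots,h-1\}^n$, and set $\rho_Q(x)=-\sum_ih^{i-1}a_i\cdot z_i$. Then
\[\ell_F(x,\rho_Q(x))=\sum_{i=1}^mh^{i-1}A_iz_i,\]
where $A_i$ is the integer matrix with rows $a_j-a_i$, for $F\subseteq F_j$. These $a_j$ lie in the affine space $\{a:a\cdot y=1\text{ for all }y\in F\}$, of dimension $n-k-1$. So $A_i$ has rank at most $n-k$, and rank at most $n-k-1$ for the $\kappa m$ indices with $F\subseteq F_i$. Since $A_iz_i$ takes $O(h^{\operatorname{rank}A_i})$ values, the sum takes $O(h^{m(n-k-\kappa)})$ values.
\end{proof}

For the matching bound we use two properties of Shannon entropy \cite{CT}. The first is submodularity: if each of $Y,Y'$ determines $W$, and together they determine $V$, then $H(Y)+H(Y')\ge H(V)+H(W)$. The second is Han's inequality: for $Y=(Y_1,\dots,Y_d)$, the average entropy of the subvectors $Y_J$ with $|J|=j$ is at least $\frac jdH(Y)$.

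Up to a constant, the cube case of the next lemma is \cite[Theorem 1.4]{Th}, which was reproved using entropy in \cite{Me}. The recursion for the orthoplex is an entropy form of the repeated Cauchy--Schwarz argument behind Szemer\'edi's cube lemma.

\begin{lem}[Face Lemma]\label{face}
Let $P$ be a model polytope and let $Z\subseteq\R^{n+1}$ be finite and nonempty. Then $|\ell_F(Z)|\ge|\pi(Z)|^\alpha$ for some $k$-face $F$.
\end{lem}

\begin{proof}
Let $(X,R)$ be a random point of $Z$ with $X$ uniform on $\pi(Z)$. It suffices to find $F$ with $H(\ell_F(X,R))\ge\alpha H(X)$.

\emph{Simplex.} The $n+1$ variables $\ell_i(X,R)$ determine $X$, and any $n-k$ of them form a vector $\ell_F(X,R)$. Han's inequality gives the claim, since $\alpha=\frac{n-k}{n+1}$.

\emph{Cube.} Choose a basis of $\R^n$ consisting of sign vectors. By Han's inequality in this basis, one of them, $\sigma$, satisfies $H(X\bmod\R\sigma)\ge\frac{n-1}nH(X)$. By submodularity,
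\[H(X+R\sigma)+H(X-R\sigma)\ge H(X)+H(X\bmod\R\sigma).\]
After changing the sign of $\sigma$ if necessary, $H(X+R\sigma)\ge\frac{2n-1}{2n}H(X)$. By Han's inequality again, some $n-k$ coordinates of $X+R\sigma$ have joint entropy at least $\alpha H(X)$. Up to signs they form a vector $\ell_F(X,R)$.

\emph{Orthoplex.} Put $Y_a=a\cdot X+R$. Let $h_j$ be the average of $H(X_J,Y_a)$ over $|J|=j$ and $a\in\{-1,1\}^n$. If $i\notin J$ and $a'$ differs from $a$ only in coordinate $i$, then $Y_a-Y_{a'}=\pm2X_i$, so
\[H(X_J,Y_a)+H(X_J,Y_{a'})\ge H(X_{J\cup\{i\}},Y_a)+H(X_J).\]
Averaging gives $2h_j\ge h_{j+1}+\frac jnH(X)$. Since $h_n\ge H(X)$, downward induction yields
\[h_j\ge\frac{j+1-2^{j-n}}nH(X).\]
In particular $H(X_J,Y_a)\ge\alpha H(X)$ for some $a$ and some $J$ of size $n-k-1$. The facets whose sign vectors agree with $a$ outside $J$ are exactly those containing a certain $k$-face $F$, and $\ell_F(X,R)$ determines $(X_J,Y_a)$.
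\end{proof}

As in \cite{KNS,Th,Me}, the lattice bound follows by sorting the centers according to radius.

\begin{proof}[Proof of Theorem \ref{int:disc}]
For the upper bound, let $Q=\lceil p^{1/n}\rceil$, take $S\subseteq\{0,\dots,Q-1\}^n$, and let $r_x=\rho_Q(x)+CQ$ with $C$ a large integer. By Lemma \ref{digit} the faces lie in $O(Q^{n\alpha})$ planes of dimension $k$, each contributing $O(Q^k)$ lattice points.

For the lower bound, let $B_X$ be the union of the lattice skeleta around the points of $X\subseteq S$. The vertices of $P$ are integral, so a face $x+r_xF$ has $\gtrsim r_x^k$ lattice points. By (\ref{plane}) and Lemma \ref{face},
\begin{equation}\label{large}
|B_X|\gtrsim t^k|X|^\alpha\quad\text{if }r_x\ge t\text{ for all }x\in X.
\end{equation}
Cut $S_j=\{x:2^j\le r_x<2^{j+1}\}$ into pieces by the grid of side $2^j$. A piece $X$ has at most $2^{jn}$ points, so (\ref{large}) gives $|B_X|\gtrsim2^{-j\kappa}|X|$. These sets $B_X$ have bounded overlap, whence $|S_j|\lesssim2^{j\kappa}|B|$. Sum over $2^j<t$ and apply (\ref{large}) to the remaining centers to get
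\[p\lesssim t^\kappa|B|+(t^{-k}|B|)^{1/\alpha}.\]
Taking $t=p^{1/n}$ gives $|B|\gtrsim p^\beta$.
\end{proof}

When the $a_i$ are not rational, the integers are a poor set of digits. The last two lemmas of this section provide a substitute. The first is the usual covering by random translates.

\begin{lem}\label{translates}
Let $L\ge2$ and let $A\subseteq\ball(L)\subseteq\R^d$ be nonempty. There is $W\subseteq\ball(3L)$ with $|W|\le C_dL^d\log L/N_1(A)$ such that every point of $\ball(L)$ is within distance $1$ of $A+W$.
\end{lem}

\begin{proof}
If $w$ is uniform in $\ball(3L)$, a given point of $\ball(L)$ is within $1/2$ of $A+w$ with probability at least $c_dN_1(A)/L^d$. Choose the points of $W$ independently and take a union bound over a $\frac12$-net of $\ball(L)$.
\end{proof}

We write $a\cdot G^n=\{a\cdot z:z\in G^n\}$. The first step in the next proof follows the construction of sets with small sums of dilates by Konyagin and {\L}aba \cite{KL}.

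\begin{lem}[Real Digits]\label{real}
Let $P$ be any polytope and $\eps>0$. For every sufficiently large real $Q$ there is a finite set $\Gamma\subseteq[-Q-1,Q+1]$ such that
\begin{enumerate}
\item every point of $[-Q,Q]$ is within distance $1$ of $\Gamma$, and
\item each of the sets $\Gamma$, $a_i\cdot\Gamma^n$ and $a_i\cdot\Gamma^n+\Gamma$ has at most $Q^\eps$ points in any interval of length $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta=\eps/3$ and $\Sigma_i(G)=a_i\cdot G^n+G+G$. Then
\[\Sigma_i(G+G')\subseteq\Sigma_i(G)+\Sigma_i(G'),\qquad\Sigma_i(\lambda G)=\lambda\Sigma_i(G),\qquad|\Sigma_i(G)|\le|G|^{n+2}.\]
Let $V_d$ be the $\Q$-span of the products of at most $d$ entries of $a_1,\dots,a_m$, including the empty product. Its dimension grows at most polynomially, so $\dim V_{d+1}<(1+\eta)\dim V_d$ for some $d$. Let $G$ consist of the combinations of a fixed basis of $V_d$ with coefficients in $\{0,\dots,K-1\}$. In a fixed basis of $V_{d+1}$, the elements of $\Sigma_i(G)$ have coordinates of size $O(K)$ with a common denominator independent of $K$. Thus $|\Sigma_i(G)|\le|G|^{1+\eta}$ for all $i$ once $K$ is large. Fix such a $G$.

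Let $u$ be least with $|G|^u\ge Q$, and put $\Gamma_0=Q\zeta_1G+\dots+Q\zeta_uG$, where the $\zeta_j$ are independent and uniform in $[0,1]$. Two distinct elements of $G^u$ give sums within distance $1$ with probability $O(1/Q)$. So for some choice of the $\zeta_j$ there are $O(Q)$ such pairs, and then $N_1(\Gamma_0)\gtrsim Q$ by Cauchy--Schwarz.

The elements of $\Gamma_0$ are $O(Q\log Q)$. Lemma \ref{translates} therefore gives a set $W$ of size $O(\log^2Q)$ for which $\Gamma=(\Gamma_0+W)\cap[-Q-1,Q+1]$ satisfies (1). Moreover
\[|\Sigma_i(\Gamma)|\le|W|^{n+2}|G|^{u(1+\eta)}\lesssim Q^{1+2\eta}.\]
Suppose $a_i\cdot\Gamma^n+\Gamma$ has $p$ points in a unit interval. Translating them by $\gtrsim Q$ points of $\Gamma$ at mutual distance at least $2$ shows that $pQ\lesssim|\Sigma_i(\Gamma)|$. Hence $p\le Q^\eps$ for large $Q$. The other two sets in (2) have translates inside this one.
\end{proof}

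\section{Dimension Theory Primer}\label{sec:dim}

The following facts are standard; see \cite[Chapters 3, 7 and 9]{Fa}.

\begin{thm}\label{facts}
\leavevmode
\begin{enumerate}
\item Box-counting dimensions may be computed along any sequence $\delta_j\downarrow0$ with $\log\delta_{j+1}/\log\delta_j\to1$.
\item $\dim_PA=\inf\{\sup_j\ub A_j:A\subseteq\bigcup_jA_j\}$, and the $A_j$ may be taken compact and increasing. In particular $\dim_PA\le\ub A$ and $\dim_P(A\times A)\le2\dim_PA$.
\item If $A$ is compact and $\ub(A\cap V)=\ub A$ for every open $V$ meeting $A$, then $\dim_PA=\ub A$.
\item For finite nonempty $D\subseteq\R^d$ and $Q>1$, let $K(D,Q)=\{\sum_{j\ge1}Q^{-j}d_j:d_j\in D\}$. Then $\ub K(D,Q)\le\log|D|/\log Q$. If the sets $z+K(D,Q)$, $z\in D$, are disjoint, then $\dim_PK(D,Q)=\log|D|/\log Q$.
\end{enumerate}
\end{thm}

A countable cover of $B$ may cut each face into pieces, so we need estimates for partial faces. Call a copy of $P$ \emph{admissible} if it is a scaled copy, or if $k=n-1$ and it is a rotated copy. Say that a compact set $E$ \emph{$R$-surrounds} $Y$ if $Y\subseteq\ball(R)$ and every $x\in Y$ has an admissible copy $x+r_xU_xP$, with $1/R\le r_x\le R$, such that $E$ contains at least half of the $k$-dimensional measure of each of its $k$-faces.

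\begin{lem}\label{exhaust}
Let $B$ contain the $k$-skeleton of an admissible copy of $P$ around every point of $S$, and let $b>\dim_PB$. Then $S=\bigcup_jS_j$, where $S_j$ is $j$-surrounded by a compact set $E_j$ with $\ub E_j<b$. If instead $b>\lb B$, the same holds with $\lb E_j<b$.
\end{lem}

\begin{proof}
In the first case let $(E_j)$ be an increasing compact cover of $B$ from Theorem \ref{facts}(2). In the second let $E_j=\overline B$. Let $S_j$ be the set of $x\in S$ such that $E_j$ $j$-surrounds $\{x\}$. A copy has finitely many faces, so by continuity of measure each $x\in S$ lies in some $S_j$.
\end{proof}

\section{Packing and Box-Counting Estimates}\label{sec:est}

In this section $\delta\le1$ is a power of $2$. Until Corollary \ref{scale}, $P$ is an arbitrary polytope. We encode the $i$th facet of $x+r_xU_xP$ by
\[h_i(x)=(U_xa_i,\ U_xa_i\cdot x+r_x)\in\R^{n+1}.\]
If $h_i(x)=(v,t)$, the facet lies in the hyperplane $\{y:v\cdot y=t\}$.

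The first lemma says that a small set contains large parts of only a few hyperplanes. It combines C\'ordoba's $L^2$ argument \cite{Co} with a discrete form of Frostman's lemma, and is a single-scale version of known results on unions of hyperplanes \cite{Ob}.

\begin{lem}\label{cover}
Let $k=n-1$, and suppose that $E$ $R$-surrounds a finite set $X$. Then each $h_i(X)$ can be covered by cubes whose side lengths lie in $[\delta,1]$ and have sum $O(\delta^nN_\delta(E)\log(2/\delta))$.
\end{lem}

\begin{proof}
Let $\mathcal H\subseteq h_i(X)$ be maximal subject to having at most $\rho/\delta$ points in every dyadic cube of side $\rho\in[\delta,1]$. By maximality, the cubes for which equality holds cover $h_i(X)$. The maximal ones among them are disjoint, so their sides sum to at most $\delta|\mathcal H|$.

To bound $|\mathcal H|$, let $T_h$ be the $\delta$-neighborhood of the hyperplane coded by $h$, intersected with a large fixed ball. Let $E'$ be the $\delta$-neighborhood of $E$. Then $\vol(E'\cap T_h)\gtrsim\delta$ for $h\in\mathcal H$.

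Given $h=(v,t)$ and $h'=(v',t')$ in $\mathcal H$, choose the sign that minimizes $\theta=|v\pm v'|$. Since $|v|=|v'|=|a_i|$, the angle between the hyperplanes is comparable to $\theta$, and so $\vol(T_h\cap T_{h'})\lesssim\delta^2/(\delta+\theta)$. If the slabs meet, then also $|t\pm t'|\lesssim\delta+\theta$. Hence
\[\vol(T_h\cap T_{h'})\lesssim\frac{\delta^2}{\delta+|h-h'|}+\frac{\delta^2}{\delta+|h+h'|}.\]
A ball of radius $\rho\ge\delta$ contains $O(\rho/\delta)$ points of the bounded set $\mathcal H$, so the sum over $h'$ is $O(\delta\log(2/\delta))$. By Cauchy--Schwarz,
\[(\delta|\mathcal H|)^2\lesssim\Big(\int_{E'}\sum_h1_{T_h}\Big)^2\lesssim\vol(E')\,|\mathcal H|\,\delta\log(2/\delta).\]
Since $\vol(E')\lesssim\delta^nN_\delta(E)$, the lemma follows.
\end{proof}

The next lemma is the main step. If we turn each polytope back to its standard orientation about a common pivot, the new position of a facet hyperplane depends only on its old position. The difficulty is that many centers might land in the same place. We avoid this by expanding the rotation matrix in digits and using an independent random pivot for each digit.

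\begin{lem}[Straightening Lemma]\label{straight}
Fix $R,\eps>0$. Let $X\subseteq\ball(R)$ be nonempty and $\delta$-separated, and let $r_x\in[0,R]$ and $U_x\in O(n)$ for $x\in X$. Suppose each $h_i(X)$ is covered by cubes whose side lengths lie in $[\delta,1]$ and have sum at most $K\delta$. Then there is a finite set $Z\subseteq\ball(O(1))\subseteq\R^{n+1}$ with
\[N_\delta(\pi(Z))\gtrsim\delta^\eps|X|\qquad\text{and}\qquad N_\delta(\ell_i(Z))\lesssim\delta^{-\eps}K\quad(1\le i\le m).\]
\end{lem}

\begin{proof}
We may assume that $\eps<1$. We may also assume that $\delta$ is small, since otherwise a single point will do. Fix an integer $T\ge4n^2/\eps$, and put $\eta=\eps/(2n)$ and $q=\delta^{-1/T}$. Let $\Gamma$ be given by Lemma \ref{real} with parameters $q$ and $\eta$. Then $|\Gamma|\le q^2$.

Let $M_x=U_x^{\mathsf T}$. Its entries lie in $[-1,1]$. Expanding them greedily by means of Lemma \ref{real}(1), we get matrices $D_1(x),\dots,D_T(x)$, where $D_t(x)$ has entries in $q^{-t}\Gamma$, such that
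\begin{equation}\label{expand}
\Big\|M_x-\sum_{t\le u}D_t(x)\Big\|\lesssim q^{-u}\quad(0\le u\le T),\qquad\|D_t(x)\|\lesssim q^{1-t}.
\end{equation}
Let $\xi_1,\dots,\xi_T$ be independent and uniform in $[0,1]^n$, and define
\[\Phi(x)=M_xx+\sum_{t=1}^TD_t(x)\xi_t,\qquad Z=\{(\Phi(x),r_x):x\in X\}.\]

\emph{There are few facets, for every choice of the $\xi_t$.} Fix $i$ and put $d_t(x)=D_t(x)^{\mathsf T}a_i$. The coordinates of $d_t(x)$ lie in $q^{-t}(a_i\cdot\Gamma^n)$, and
\begin{equation}\label{offset}
\ell_i(\Phi(x),r_x)=(U_xa_i\cdot x+r_x)+\sum_{t=1}^Td_t(x)\cdot\xi_t.
\end{equation}
Consider the $x$ for which $h_i(x)$ lies in one cube of the cover, of side $\rho$. Let $\tau\in\{0,\dots,T\}$ be least with $q^{-\tau}\le\rho$.

For $1\le u<\tau$ we have $\rho<q^{-u}$. Since $M_x^{\mathsf T}a_i=U_xa_i$ is fixed up to $O(\rho)$, (\ref{expand}) confines $d_1(x)+\dots+d_u(x)$ to a fixed ball of radius $O(q^{-u})$. By Lemma \ref{real}(2), once $d_1,\dots,d_{u-1}$ are known there are $O(q^{n\eta})$ choices for $d_u$. So the sequence $(d_t(x))_{t<\tau}$ takes $O(\delta^{-n\eta})$ values.

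In (\ref{offset}), the first term is fixed up to $\rho$, and the terms with $t\ge\tau$ are $O(q\rho)$. The values of (\ref{offset}) therefore lie in $O(\delta^{-n\eta})$ intervals of length $O(q\rho)$. Summing over the cover,
\[N_\delta(\ell_i(Z))\lesssim\delta^{-n\eta}qK\le\delta^{-\eps}K.\]

\emph{There are many centers, for some choice of the $\xi_t$.} Say that $x,x'\in X$ \emph{collide} if $\Phi(x)$ and $\Phi(x')$ lie in the same grid cube of side $\delta$. We allow $x=x'$.

List the $nT$ columns of the matrices $D_t(x)-D_t(x')$ together with $\delta e_1,\dots,\delta e_n$. Select $v_1,\dots,v_n$ from this list with $|\det(v_1,\dots,v_n)|$ maximal, and let
\[\Pi=\Pi(x,x')=\Big\{\sum_jc_jv_j:|c_j|\le1\Big\}.\]
By Cramer's rule, $\Pi$ contains every vector of the list. In particular it contains $\ball(\delta/\sqrt n)$. The parallelepiped $\Pi$ does not depend on the $\xi_t$. Each $v_j$ belongs to a fixed set of at most $T|\Gamma|^{2n}+n$ vectors, so only $O(q^{4n^2})$ parallelepipeds occur as $x,x'$ vary.

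We claim that
\begin{equation}\label{prob}
\Pr(x,x'\text{ collide})\lesssim\delta^n/\vol(\Pi).
\end{equation}
Let $\xi_0$ be one more independent uniform point of $[0,1]^n$. Then $\Phi(x)-\Phi(x')+\delta\xi_0$ is a constant plus a combination of the listed vectors, with independent coefficients uniform in $[0,1]$. Conditionally on the coefficients of the unselected vectors, it is uniform on a translate of $\frac12\Pi$. A collision forces it into $\ball(2\sqrt n\delta)$, which proves (\ref{prob}).

Now suppose that $x,x'$ collide for at least one choice of the $\xi_t$. Then $M_xx-M_{x'}x'\in C\Pi$ for a constant $C$. By (\ref{expand}) with $u=T$, we also have $(M_x-M_{x'})x'\in C\Pi$, after increasing $C$. Subtracting,
\[M_x(x-x')\in2C\Pi.\]
Here $M_x$ is an isometry, $X$ is $\delta$-separated, and $\Pi\supseteq\ball(\delta/\sqrt n)$. Comparing volumes, for given $x$ and $\Pi$ there are $O(\vol(\Pi)/\delta^n)$ such points $x'$.

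Together with (\ref{prob}), this shows that each pair $(x,\Pi)$ accounts for $O(1)$ collisions in expectation. So for some choice of the $\xi_t$ there are $O(q^{4n^2}|X|)$ colliding ordered pairs. By Cauchy--Schwarz,
\[N_\delta(\Phi(X))\gtrsim q^{-4n^2}|X|\ge\delta^\eps|X|.\qedhere\]
\end{proof}

\begin{thm}[Single-Scale Reduction]\label{reduce}
Fix $R,\eps>0$. If $E$ $R$-surrounds a nonempty set $Y$, there is a finite set $Z\subseteq\ball(O(1))\subseteq\R^{n+1}$ such that, for every $k$-face $F$,
\[N_\delta(\pi(Z))\gtrsim\delta^\eps N_\delta(Y)\qquad\text{and}\qquad N_\delta(\ell_F(Z))\lesssim\delta^{k-\eps}N_\delta(E).\]
\end{thm}

\begin{proof}
Let $X$ be a maximal $\delta$-separated subset of $Y$. If $k=n-1$, apply Lemma \ref{cover} and then Lemma \ref{straight} with $\eps/2$.

Otherwise the copies are scaled, and we take $Z=\{(x,r_x):x\in X\}$. For each grid cube meeting $\ell_F(Z)$, select one corresponding face $x+r_xF$. Its intersection with $E$ meets $\gtrsim\delta^{-k}$ grid cubes of $\R^n$. By (\ref{plane}), each grid cube of $\R^n$ meets $O(1)$ selected faces. So $N_\delta(E)\gtrsim\delta^{-k}N_\delta(\ell_F(Z))$.
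\end{proof}

\begin{cor}\label{scale}
If in addition $P$ is standard, then $N_\delta(E)\gtrsim\delta^{-k+\eps}N_\delta(Y)^\alpha$.
\end{cor}

\begin{proof}
Take $Z$ from Theorem \ref{reduce} with $\eps/2$. Write $a_i=L^{\mathsf T}a_i'$, where $L$ is invertible and the integer vectors $a_i'$ define a model, with maps $\ell'_F$. Rounding coordinatewise, let
\[Z'=\{(\lfloor Lz/\delta\rfloor,\lfloor r/\delta\rfloor):(z,r)\in Z\}.\]
Then $|\pi(Z')|\gtrsim N_\delta(\pi(Z))$. Also $\ell'_F(Z')$ consists of integer points within $O(1)$ of $\delta^{-1}\ell_F(Z)$, so $|\ell'_F(Z')|\lesssim N_\delta(\ell_F(Z))$. Now apply Lemma \ref{face}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int:bounds}]
(1) Let $b>\dim_PB$ and take $S_j,E_j$ from Lemma \ref{exhaust}. Corollary \ref{scale} gives $b\ge k+\alpha\,\ub S_j$ for every nonempty $S_j$. Since $\sup_j\ub S_j\ge\dim_PS$, the claim follows.

(2) The bound $k$ holds because $B$ contains a $k$-face. As $B$ is bounded, so are $S$ and the radii. Divide $S$ into $O(\log(2/\delta))$ classes: one where $r_x<\delta$, and one where $\rho\le r_x<2\rho$ for each $\rho=\delta,2\delta,4\delta,\dots$. Some class $Y$ has $N_\delta(Y)\gtrsim N_\delta(S)/\log(2/\delta)$. If it is the first class, then $N_\delta(B)\gtrsim N_\delta(Y)$.

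Otherwise, cut $Y$ into nonempty pieces $Y_l$ by the grid of side $\rho$. Let $E_l$ be the closure of the union of the skeleta around the points of $Y_l$. After translating and dilating by $1/\rho$, Corollary \ref{scale} applies with $R=n$. Since $N_\delta(Y_l)\le(\rho/\delta)^n$, it gives
\[N_\delta(E_l)\gtrsim(\rho/\delta)^{k-\eps}N_\delta(Y_l)^\alpha\gtrsim\delta^\eps N_\delta(Y_l)^\beta.\]
A cube of side $\delta$ meets $O(1)$ of the $E_l$, and $\beta\le1$. Summing over $l$ thus gives $N_\delta(B)\gtrsim\delta^\eps N_\delta(Y)^\beta$.

In both cases $N_\delta(B)\gtrsim\delta^{2\eps}N_\delta(S)^\beta$. This holds at every dyadic scale and for every $\eps>0$, so both box-counting bounds follow.
\end{proof}

\section{Packing and Box-Counting Constructions}\label{sec:con}

We follow the scheme of \cite{KNS,Th}, with Lemma \ref{digit} as the input. An infinite sum of digit sets gives the packing example, and a sequence of shrinking finite configurations gives the box-counting example. Theorem \ref{int:con} is invariant under linear maps, so let $P$ be a model. By Theorem \ref{int:bounds}, the dimensions of $B$ and $B'$ need only be bounded from above.

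\begin{proof}[Proof of Theorem \ref{int:con}(1)]
Let $\lambda_j=2^{-(1+2+\dots+j)}$ and $Q_j=\lceil2^{js/n}\rceil\le2^j$. Consider all pairs
\begin{equation}\label{series}
x=\sum_{j\ge1}\lambda_jz_j,\qquad r=r_0+\sum_{j\ge1}\lambda_j\rho_{Q_j}(z_j),\qquad z_j\in\{0,\dots,Q_j-1\}^n.
\end{equation}
The terms after the $j$th contribute $O(\lambda_j)$. Fix $r_0$ so large that $r$ and all its partial sums exceed $1$. Let $S$ be the set of these $x$, and $B$ the union of the $k$-skeleta of the copies $x+rP$. Both are compact.

The $j$th partial sums for $x$ are distinct points of $S\cap\lambda_j\Z^n$. So $N_{\lambda_j}(S)$ is comparable to $(Q_1\cdots Q_j)^n=\lambda_j^{-s+o(1)}$, and $\dim_BS=s$. The same is true after fixing finitely many $z_j$, so $\dim_PS=s$ by Theorem \ref{facts}(3).

By Lemma \ref{digit}, $\ell_F$ takes at most $C^j(Q_1\cdots Q_j)^{n\alpha}=\lambda_j^{-\alpha s+o(1)}$ values on the $j$th partial sums. Hence $B$ lies within $O(\lambda_j)$ of $\lambda_j^{-\alpha s+o(1)}$ planes of dimension $k$, and $\ub B\le k+\alpha s$.
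\end{proof}

\begin{proof}[Proof of Theorem \ref{int:con}(2)]
For $s=0$ take a single skeleton, and for $s=n$ take the sets above. Let $0<s<n$. Use (\ref{series}) with $Q_l=2^l$ for all $l$, truncated after $j$ terms. The centers form the grid $G_j=\lambda_j\Z^n\cap[0,1)^n$. By the preceding count, the union $E_j$ of the skeleta satisfies
\[N_\delta(E_j)\lesssim\delta^{-k-\eps}\min\{1/\delta,1/\lambda_j\}^{n\alpha}\qquad(0<\delta\le1)\]
for each $\eps>0$, uniformly in $j$. Put $\mu_j=\lambda_j^{(n-s)/s}$ and
\[S'=\bigcup_j\mu_jG_j,\qquad B'=\{0\}\cup\bigcup_j\mu_jE_j.\]
These sets are compact (note that $0\in G_j$), and $B'$ contains a skeleton around each point of $S'$.

Fix $\delta$. The pieces with $\mu_j<\delta$ together meet $O(1)$ grid cubes. There are $O(\log(2/\delta))$ other indices $j$. For such a $j$, let $M=\min\{\mu_j/\delta,1/\lambda_j\}$. Then
\[1\le M\le(\mu_j/\delta)^{s/n}\lambda_j^{-(n-s)/n}=\delta^{-s/n},\]
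so $N_\delta(\mu_jG_j)\lesssim M^n\le\delta^{-s}$. At $\delta=\mu_j\lambda_j$ we have $N_\delta(\mu_jG_j)=\delta^{-s}$. Thus $\dim_BS'=s$ by Theorem \ref{facts}(1). Finally, $\mu_j\le M^{-(n-s)/s}$, so
\[N_\delta(\mu_jE_j)\lesssim\delta^{-\eps}(\mu_j/\delta)^kM^{n\alpha}\le\delta^{-k-\eps}M^{n\alpha-k(n-s)/s}\le\delta^{-\eps}\max\{\delta^{-k},\delta^{-\beta s}\},\]
where the last step evaluates at the two extreme values of $M$. Hence $\ub B'\le\max\{k,\beta s\}$.
\end{proof}

\section{Rotated Skeleton Constructions}\label{sec:fail}

In this section $P=[-1,1]^n$ and $\kappa=\frac{n-k}{2n}$. The planar case has an explicit solution.

\begin{proof}[Proof of Theorem \ref{int:fail}(2)]
We have $S\subseteq\frac12(B+B)$. So $N_\delta(S)\lesssim N_\delta(B)^2$ and $\dim_PS\le2\dim_PB$.

For sharpness, note that when $u,v>0$ the points
\[(2u,0),\qquad(u+v,u+v),\qquad(0,2v),\qquad(u-v,v-u)\]
are the vertices of a square centered at $(u,v)$. With $\lambda_j$ as above, let
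\[A=\Big\{1+\sum_j\lambda_jz_j:z_j\in\Z,\ 0\le z_j<\lceil2^{js/2}\rceil\Big\},\qquad S=A\times A.\]
As in Section \ref{sec:con}, $\dim_PS=\dim_BS=s$, and counting partial sums shows that $A$, $A+A$ and $A-A$ have upper box-counting dimension at most $s/2$. The set of all the vertices is a union of four similar copies of these sets.
\end{proof}

When $s=2$ we have $S=[1,2]^2$, so a translation proves part (1) for $n=2$. In higher dimensions we spend the digits of the radius on the facets as before, and then use small rotations to gain further digits on the faces of codimension two.

\begin{lem}\label{tilt}
Let $n\ge3$ and $k\le n-2$. There is $\eta>0$ with the following property. Fix $\eps\in(0,1)$ and $r_0\in[1,3]$. For every sufficiently small $\delta$ there is a map $x\mapsto(r_x,U_x)\in\R\times SO(n)$ on $\ball(\sqrt n)$, taking finitely many values, such that $|r_x-r_0|\le2\eps$, $\|U_x-I\|\le2\eps$, and the union $E$ of the $k$-skeleta of the cubes $x+r_xU_xP$ satisfies
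\[N_\delta(E)\lesssim\delta^{-n+\kappa+\eta}.\]
\end{lem}

\begin{proof}
Call a real number \emph{frozen on} $[a,b]\subseteq[0,1]$ if it is within $O(\delta^b)$ of $\eps\delta^a\Z$. Take boundedly many nonoverlapping intervals of total length $\lambda$. Counting from the coarsest scale to the finest shows that the numbers in a fixed bounded set that are frozen on all of them meet $O(\delta^{\lambda-1})$ grid intervals of length $\delta$.

\emph{The radius.} Divide $[0,1]$ into consecutive intervals $I_{i,\sigma}$, for $1\le i\le n$ and $\sigma=\pm1$. Give them length $\frac1{2n}-\eta$ for $i<n$ and $\frac1{2n}+(n-1)\eta$ for $i=n$. Put the two intervals with $i=n$ last, and call their union $[c,1]$. Since $n\ge3$, we have $c\ge\frac12$ when $\eta$ is small.

Given $x$, start from $r=r_0$ and go through the intervals from left to right. At $I_{i,\sigma}=[a,b]$, increase $r$ by at most $\eps\delta^a$ so that $x_i+\sigma r\in\eps\delta^a\Z$. The later changes are $O(\delta^b)$. So in the end $x_i+\sigma r$ is frozen on $I_{i,\sigma}$ for all $i$ and $\sigma$.

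\emph{The rotation.} Number the quadruples $(i,j,\sigma,\sigma')$ with $i<j<n$ and $\sigma,\sigma'=\pm1$ by $\nu=1,\dots,\nu_0$. Put $c_1=c$ and $c_{\nu+1}=c_\nu+2^\nu n\eta$, with $\eta$ so small that $c_{\nu_0+1}\le1$. Let $\Theta_0=0$, and for the $\nu$th quadruple set
\[\Theta_\nu=\Theta_{\nu-1}+\theta_\nu(e_ie_j^{\mathsf T}-e_je_i^{\mathsf T}).\]
Here $\theta_\nu\in\delta^{c_{\nu+1}}\Z$, with $|\theta_\nu|\le\delta^{c_\nu}$, is chosen so that
\begin{equation}\label{frozen}
x_i+\sigma r-(\Theta_{\nu-1}x)_i+\sigma'r\theta_\nu\quad\text{is frozen on }[c_\nu,c_{\nu+1}].
\end{equation}
This is possible because $1\le r\lesssim1$. Let $\Theta=\Theta_{\nu_0}$ and $U_x=\exp\Theta$. Then $\|\Theta\|\lesssim\delta^c$, and $U_x$ fixes $e_n$.

\emph{The count.} Fix a $k$-face $\{p\in P:p_l=\sigma_l\text{ for }l\in J\}$, where $|J|=n-k$. Let $y=x+rU_xp$ with $p$ in this face. We have $y_n=x_n+rp_n$ and $y=x+rp+O(\delta^c)$, so $y_l$ is frozen on $I_{l,\sigma_l}$ for every $l\in J$. If $J=\{i,n\}$, these intervals have total length $\kappa+(n-2)\eta$, and the required bound follows.

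Otherwise $J$ contains indices $i<j<n$. Let $\nu$ be the number of $(i,j,\sigma_i,\sigma_j)$, and put $z=(I-\Theta_{\nu-1})y$. Since $z_n=y_n$ and $z=y+O(\delta^c)$, each $z_l$ with $l\in J$ is frozen on $I_{l,\sigma_l}$. These intervals have total length at least $\kappa-n\eta$. Because $2c\ge1$,
\[y=x+rp+\Theta(y-x)+O(\delta),\qquad\theta_\nu(y_j-x_j)=\sigma_jr\theta_\nu+O(\delta).\]
Consequently
\[z_i=x_i+\sigma_ir-(\Theta_{\nu-1}x)_i+\sigma_jr\theta_\nu+O(\delta^{c_{\nu+1}}).\]
By (\ref{frozen}), $z_i$ is also frozen on $[c_\nu,c_{\nu+1}]$, which does not overlap $I_{i,\sigma_i}$. So, as $x$ and $p$ vary, $z$ stays in $O(\delta^{-n+\kappa-n\eta+2^\nu n\eta})$ grid cubes. The matrix $\Theta_{\nu-1}$ takes $O(\delta^{-(2^\nu-2)n\eta})$ values. Hence $y=(I-\Theta_{\nu-1})^{-1}z$ stays in $O(\delta^{-n+\kappa+n\eta})$ grid cubes.

Finally, let $r_x$ be $r$ rounded to $\delta\Z$. This makes the map finite-valued and moves each skeleton by $O(\delta)$.
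\end{proof}

\begin{proof}[Proof of Theorem \ref{int:fail}(1) for $n\ge3$]
We define finite-valued maps $(r^{(j)},U^{(j)})$ on $[0,1]^n$ and scales $\delta_j$, starting from the constant map $(2,I)$ and $\delta_0=\frac12$.

Suppose stage $j$ is defined. On the set where it takes the value $(r_0,U_0)$, apply Lemma \ref{tilt} to the points $U_0^{-1}x$ with $\eps=\delta_j/2$, and apply $U_0$ to the resulting cubes. There are finitely many values, so we can use a common scale $\delta_{j+1}\le\delta_j/2$ so small that the union $E_{j+1}$ of all the new skeleta has
\[N_{\delta_{j+1}}(E_{j+1})\le\delta_{j+1}^{-n+\kappa+\eta/2}.\]
This step changes the radii and rotations by at most $\delta_j$. So the radii stay in $[1,3]$ and the maps converge uniformly. Let $B$ be the closure of the union of the limiting skeleta. It lies within $O(\delta_j)$ of $E_j$ for every $j\ge1$, with a constant depending only on $n$. Thus $\lb B\le n-\kappa-\eta/2$.
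\end{proof}

\section{General Polytope Problem}\label{sec:general}

Now $P$ is any polytope and $k=n-1$. Theorem \ref{reduce} produces a parallel configuration at one scale, and it remains to repeat it at all scales. Random translates and digit expansions are used for similar purposes in \cite{GR,CKVW}. Lemma \ref{real} lets us use them with irrational normals.

\begin{proof}[Proof of Theorem \ref{int:general}]
It suffices to prove the statements with $\eps$ replaced by $6\eps$.

For (1), let $s=\dim_PS$ and $b=\dim_PB+\eps$. By Lemma \ref{exhaust}, for some $R$ there is a compact $E$ with $\ub E<b$ that $R$-surrounds a nonempty set $Y$ with $\ub Y>s-\eps$. Apply Theorem \ref{reduce} at a suitable scale $\delta=1/Q$ and dilate by $Q$. For arbitrarily large $Q$ we get a finite set $Z\subseteq\ball(O(Q))$ with
\[N_1(\pi(Z))\gtrsim Q^{s-2\eps},\qquad N_1(\ell_i(Z))\lesssim Q^{b-n+1+\eps}.\]

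For (2), let $b=\min\{\dim_PB,\lb B\}+\eps$. One of the sets $S_j$ in Lemma \ref{exhaust} has positive outer measure, and so $N_\delta(S_j)\gtrsim\delta^{-n}$ at every scale. Also $\lb E_j<b$. For arbitrarily large $Q$ we therefore get $Z$ as above with $N_1(\pi(Z))\gtrsim Q^{n-\eps}$. Put $c=1+\sqrt n$. Using Lemma \ref{translates}, replace $Z$ by $Z+(W\times\{0\})$, where $|W|\lesssim Q^{2\eps}$, so that every point of $\ball(cQ)$ is within $1$ of $\pi(Z)$.

In both cases we now have $Z\subseteq\ball(CQ)$, with $C$ independent of $Q$, and $N_1(\ell_i(Z))\lesssim Q^{b-n+1+3\eps}$. Take $\Gamma$ from Lemma \ref{real} with parameters $CQ$ and $\eps$. Move every coordinate of every point of $Z$ by at most $1$ so that $Z\subseteq\Gamma^{n+1}$. The values of $\ell_i$ move by $O(1)$ and land in $a_i\cdot\Gamma^n+\Gamma$. Hence $D=\bigcup_i\ell_i(Z)$ satisfies
\[|D|\lesssim Q^{b-n+1+4\eps}.\]

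Every $x\in K(\pi(Z),Q)$ has the form $\sum_jQ^{-j}z_j$ with $(z_j,\rho_j)\in Z$. Give it the radius $r=r_0+\sum_jQ^{-j}\rho_j$, where the constant $r_0$ is large enough to make all these radii positive. Then $\ell_i(x,r)\in r_0+K(D,Q)$ for every $i$. So for large $R_0$ the boundary of $x+rP$ lies in the compact set
\[B'=\bigcup_{i=1}^m\{y\in\ball(R_0):a_i\cdot y\in r_0+K(D,Q)\}.\]
By Theorem \ref{facts}(4), $\ub B'\le n-1+\log|D|/\log Q\le b+5\eps$ when $Q$ is large. It remains to choose the centers.

For (1), let $A$ be a maximal $5C$-separated subset of $\pi(Z)$, and let $S'=K(A,Q)$. For large $Q$ we have $S'\subseteq\ball(2C)$, so the sets $z+S'$, $z\in A$, are disjoint. Since $|A|\gtrsim Q^{s-2\eps}$, Theorem \ref{facts}(4) gives $\dim_PS'\ge s-3\eps$ for large $Q$.

For (2), after the rounding every point of $\ball(cQ)$ is within $c$ of $\pi(Z)$. So each $x\in\ball(c)$ can be written as $(z+x')/Q$ with $z\in\pi(Z)$ and $x'\in\ball(c)$. Iterating gives $[0,1]^n\subseteq\ball(c)\subseteq K(\pi(Z),Q)$, and we may take $S'=[0,1]^n$.
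\end{proof}

\begin{thebibliography}{99}

\bibitem{CCHK}
A. Chang, M. Cs\"ornyei, K. H\'era and T. Keleti, Small unions of affine subspaces and skeletons via Baire category, \emph{Adv. Math.} \textbf{328} (2018), 801--821.

\bibitem{Co}
A. C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, \emph{Amer. J. Math.} \textbf{99} (1977), 1--22.

\bibitem{CT}
T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd edition, Wiley (Hoboken, NJ, 2006).

\bibitem{CKVW}
C. Cowen-Breen, E. Karangozishvili, N. Varadarajan and T. Wang, Pattern problems related to the arithmetic Kakeya conjecture, arXiv:2011.07056 (2020).

\bibitem{Fa}
K. Falconer, \emph{Fractal Geometry}, 2nd edition, Wiley (Hoboken, NJ, 2003).

\bibitem{GR}
B. Green and I. Z. Ruzsa, On the arithmetic Kakeya conjecture of Katz and Tao, \emph{Period. Math. Hungar.} \textbf{78} (2019), 135--151.

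\bibitem{Ke}
T. Keleti, Small union with large set of centers, in: \emph{Recent Developments in Fractals and Related Fields}, Birkh\"auser (Cham, 2017), 189--206.

\bibitem{KNS}
T. Keleti, D. T. Nagy and P. Shmerkin, Squares and their centers, \emph{J. Anal. Math.} \textbf{134} (2018), 643--669.

\bibitem{KL}
S. Konyagin and I. {\L}aba, Distance sets of well-distributed planar sets for polygonal norms, \emph{Israel J. Math.} \textbf{152} (2006), 157--179.

\bibitem{Me}
D. Menezes, Sharp bounds for discrete cube skeletons, arXiv:2607.15502 (2026).

\bibitem{Ob}
D. M. Oberlin, Unions of hyperplanes, unions of spheres, and some related estimates, \emph{Illinois J. Math.} \textbf{51} (2007), 1265--1274.

\bibitem{Th}
R. Thornton, Cubes and their centers, \emph{Acta Math. Hungar.} \textbf{152} (2017), 291--313; arXiv:1502.02187.

\end{thebibliography}
\end{document}
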